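\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\eq}{\triangleq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RB}{R^{(B)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{introBeta}{Theorem \ref{th:beta}}
\newtheorem*{introMatrix}{Theorem \ref{th:matrix}}
\newtheorem*{introGirth}{Corollary \ref{cor:girth}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}

\begin{document}

\title{Separable Codes for the $B$--MAC and the Sharp\\ Moore Bound for Hypergraphs of Large Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary code is $s$-separable for the $B$--MAC if every set of $s$ codewords is determined by the multisets of its symbols in the individual coordinates. For $q\to\infty$ the best rate of such codes is asymptotic to $\beta(s)\ln q$. Random coding gives $\beta(s)\ge\frac12+\frac1{4s-2}$, while the Moore bound for graphs gives $\beta(s)\le\frac12+\frac1{2s}$. We prove that $\beta(s)=\frac12+\frac{1+o(1)}{4s}$, so random coding is asymptotically optimal. The same argument closes the corresponding gap in the problem of Lefmann, Pudl\'ak and Savick\'y on sparse parity-check matrices. It also determines the largest girth of an $r$-uniform hypergraph with $n$ vertices and $dn^{r/2}$ edges, for large $r$ and $(\ln n)^{C(r)}\le d\le n^{o(r)}$. This girth is $(1+o(1))\frac r2\log_d n$, which is half of the Moore bound.
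\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the $s$-user $q$-frequency multiple-access channel with intensity information~\cite{cw81}, called the $B$--MAC, each of $s$ users sends one of $q$ symbols, and the receiver learns how many times each symbol was sent. This paper is about zero-error coding for that channel and about a closely related girth problem. The objects of interest are the following.
\begin{itemize}
\item A $q$-ary code of length $N$ and size $t>2s$ is \emph{$s$-separable} for the $B$--MAC~\cite{ep16,dpvs} if any two distinct $s$-sets of codewords have different multisets of symbols in at least one coordinate.
\item For a finite field $\F$, let $M_\F(n,k,r)$ be the largest number of columns in a matrix over $\F$ with $n$ rows, such that each column has at most $r$ nonzero entries and any $k$ or fewer columns are linearly independent~\cite{lps97,nv08}.
\item An \emph{even cover} in a hypergraph is a nonempty set of edges that covers each vertex an even number of times. The least size of an even cover is the \emph{girth} of the hypergraph.
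\end{itemize}
Write $t^{(B)}(s,q,N)$ for the largest size of an $s$-separable code, and put
$$
\RB(s,q)\eq\varlimsup_{N\to\infty}\frac{\ln t^{(B)}(s,q,N)}{N},\qquad
\beta(s)\eq\lim_{q\to\infty}\frac{\RB(s,q)}{\ln q}.
$$
The second limit exists by Proposition~\ref{pr:limit}. The output of any noiseless symmetric MAC is a function of the output of the $B$--MAC. Hence upper bounds on $\RB(s,q)$ hold for all such channels.

\subsection{Related Work}
D'yachkov, Polyanskii, Vorobyev and Shchukin~\cite{dpvs} asked for the behavior of $\RB(s,q)$ over large alphabets and proved that
\begin{equation}\label{known}
\frac12+\frac1{4s-2}\le\beta(s)\le
\begin{cases}
\frac12+\frac1{2s},& s\text{ odd},\\[2pt]
\frac12+\frac1{2s+2},& s\text{ even}.
\end{cases}
\end{equation}
Their lower bound comes from random coding. For the upper bound they cut each codeword into two parts, view it as an edge of a bipartite graph, and use the absence of short cycles. Thus $\beta(s)\to1/2$, and the dependence on $s$ was known up to a factor of two.

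The same gap occurs for matrices. Write $M_\F(n,k,r)=n^{r/2+cr/k}$, with $n$ large. Lefmann, Pudl\'ak and Savick\'y~\cite{lps97} proved $M_{\F_2}(n,k,r)=\Omega(n^{kr/(2(k-1))})$ by the probabilistic method, which corresponds to $c\approx1/2$. They also showed that this bound is tight if $k$ is a power of two and $k-1$ divides $r$. Lefmann~\cite{l05} extended both results to all finite fields. For general $k$, Naor and Verstra\"ete~\cite{nv08} used cycles in graphs to obtain an upper bound with $c\approx4/3$; when $r$ is even, this method gives $c\approx1$. Rounding $k$ down to a power of two does not close the gap, since it also gives $c\approx1$ when $k$ is just below a power of two.

In terms of girth, let an $r$-uniform hypergraph have $n$ vertices and $dn^{r/2}$ edges. For even $r$ the Moore bound for graphs yields an even cover of size about $r\log_dn$, whereas random hypergraphs achieve girth about $\frac r2\log_dn$. Feige~\cite{f08} conjectured a Moore bound for sparser hypergraphs. It was proved up to logarithmic factors in~\cite{gkm22,hkm23}, and recently in full in~\cite{bknpw26,sh26}. These results do not determine the leading constant. For graphs, the girth conjecture of Erd\H{o}s~\cite{e64} predicts that the Moore exponent is the truth, and algebraic constructions are known to beat random ones~\cite{luw95}. We show that for large uniformity the opposite holds: the random construction is asymptotically optimal.

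\subsection{Outline}
Section~\ref{sec:statement} reduces the coding problem to a question about short $\pm1$ relations among sparse integer vectors. Section~\ref{sec:upper} contains the main upper bound, Theorem~\ref{th:main}, and explicit bounds that improve~\eqref{known} for every $s\ge4$. In Section~\ref{sec:random} the upper bound is matched with random constructions. Section~\ref{sec:uniform} lets $s$ and $q$ grow together. The Appendix supplies one step of the main proof for odd $r$.

The principal results are the following.

\begin{introBeta}
As $s\to\infty$,
$$
\beta(s)=\frac12+\frac1{4s}\Bigl(1+O\bigl(2^{-\sqrt{(\log_2 s)/3}}\bigr)\Bigr).
$$
\end{introBeta}

\begin{introMatrix}
For every $\eps>0$ there is $k_0$ such that, if $k,r\ge k_0$ and $n\ge k^{Ck}$ with $C=C(r,\eps,|\F|)$, then
$$
n^{\frac r2+(1-\eps)\frac r{2k}}\le M_\F(n,k,r)\le n^{\frac r2+(1+\eps)\frac r{2k}}.
$$
\end{introMatrix}

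\begin{introGirth}
For every $\eps\in(0,1)$ there is $r_0$ with the following property. Let $r\ge r_0$, let $n$ be sufficiently large, and let $(\ln n)^{C}\le d\le n^{r/r_0}$ with $C=C(r,\eps)$. Then the largest girth of an $r$-uniform hypergraph with $n$ vertices and at least $dn^{r/2}$ edges lies between $(1-\eps)\frac r2\log_dn$ and $(1+\eps)\frac r2\log_dn$.
\end{introGirth}

These results are asymptotic, and the thresholds in the proof are very large. We obtain the exact value $\beta(s)=s/(2s-1)$ only when $s$ is a power of two, and that case is essentially the theorem of~\cite{lps97,l05}.

\section{Statement of the Problem}\label{sec:statement}

\subsection{Notations}
The symbol $\eq$ denotes a definition, $[m]\eq\{1,\dots,m\}$, and $\|\cdot\|$ is the $\ell_1$-norm on $\Z^n$. Let $\Omega\subset\Z^n$ consist of the zero vector, the unit vectors and their negatives, so that $|\Omega|\le3n$. Elements of $\Omega$ are \emph{letters}. A vector of norm at most $u$ is the sum of the letters of some word in $\Omega^u$. For each vector and each such $u$ we fix one word of this kind.

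\begin{definition}
A \emph{chain} on a finite set $X\subset\Z^n$ is a function $Z\colon X\to\{-1,0,1\}$. Its \emph{weight} is $|\supp Z|$, and its \emph{boundary} is $\partial Z\eq\sum_{x\in X}Z(x)\,x$. A \emph{trade} is a nonzero chain with zero boundary. Let $f(n,k,r)$ be the largest size of a set $X\subset\Z^n$ of vectors of norm at most $r$ that has no trade of weight at most $k$.
\end{definition}

\subsection{Separable Codes and Trades}
If two disjoint $m$-sets of codewords, $1\le m\le s$, have the same multiset of symbols in every coordinate, then adding the same $s-m$ further codewords to both sets shows that the code is not $s$-separable. In particular, the codewords of an $s$-separable code are distinct, and $\RB(s,q)$ is nonincreasing in $s$.

\begin{proposition}\label{pr:limit}
The limit $\beta(s)$ exists and equals $\sup_q \RB(s,q)/\ln q$.
\end{proposition}
\begin{proof}
Pad a $q$-ary $s$-separable code to a length divisible by $a$, and read each block of $a$ coordinates as one symbol. The new code is $s$-separable, so $\RB(s,q^a)\ge a\RB(s,q)$. The rate is nondecreasing in the alphabet size. Therefore $\RB(s,q')\ge\lfloor\log_qq'\rfloor\RB(s,q)$ for $q'\ge q$, and the claim follows.
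\end{proof}

\begin{proposition}\label{pr:block}
If, for some $r$ and $\rho$, we have $f(n,2s,r)\le n^{\rho r}$ for all large $n$, then $\beta(s)\le\rho$.
\end{proposition}
\begin{proof}
Cut the coordinates of a $q$-ary $s$-separable code of length $N$ into $r$ blocks of length at most $\lceil N/r\rceil$. Represent a codeword by the indicator vector of its $r$ pairs (block, content of the block). These are distinct vectors of norm $r$ in dimension $n=rq^{\lceil N/r\rceil}$. A trade has equally many positive and negative terms, and its two sides have the same multiset of symbols in every coordinate. So there is no trade of weight at most $2s$. Hence the code has at most $n^{\rho r}$ codewords for large $N$, and $\RB(s,q)\le\rho\ln q$.
\end{proof}

\section{Combinatorial Upper Bounds}\label{sec:upper}

\begin{theorem}\label{th:main}
For every $r$ there is $C(r)$ with the following property. If $j\ge5$ is an integer, $\min(k,r)\ge2^{3j^2}$ and $n\ge k^{C(r)k}$, then
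$$
f(n,k,r)<n^{\frac r2+(1+2^{4-j})\frac r{2k}}.
$$
\end{theorem}

The proof alternates two operations on chains. The first subtracts two chains whose boundaries partly agree. Repeating it gives the bound of~\cite{lps97}, and the same mechanism underlies the algorithms of~\cite{bkw03,w02}. It is efficient, but it only produces weights that are powers of two. The second operation is a walk, as in the Moore bound. It multiplies the weight by any desired integer.

We use a walk to adjust the weight, and then pair repeatedly. The difficulty is that two walks with similar boundaries may overlap, and the cancellation spoils the adjustment. We show that every such failure produces a more efficient chain, and that this can happen only a bounded number of times.

\subsection{Two Operations on Random Chains}
In this subsection $k,r\ge2$, and $X\subset\Z^n$ is a set of vectors of norm at most $r$ with no trade of weight at most $k$. Overlaps are controlled by the following variant of the spread condition of~\cite{alwz21}.

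\begin{definition}
Let $w\ge1$ and $u\ge0$ be integers, and let $\nu,\sigma\ge0$ and $K\ge1$. A random chain $Z$ on $X$ has \emph{profile} $(w,u,\nu,\sigma)$ \emph{with constant} $K$ if its weight is always $w$, if $\|\partial Z\|\le u$ always, and if
\begin{equation}\label{spread}
\Pr\{T\subseteq\supp Z\}\le Kn^{-\nu-\sigma|T|}\qquad\text{for every nonempty }T\subseteq X.
\end{equation}
\end{definition}

\begin{lemma}[Pairing]\label{lem:pair}
Let $Z$ have profile $(w,u,\nu,\sigma)$ with constant $K$, where $2w\le k$ and $u\le r+1$. Let $a$ be an integer such that $0\le a\le u$ and
$$
n^{\nu+\sigma w-a}\ge2^k3^{r+1}K.
$$
Then $a<u$, and for some $w'\in[2w]$ there is a random chain of profile $(w',2(u-a),\nu,\sigma/2)$ with constant $2^{3k}K$.
\end{lemma}
\begin{proof}
A uniformly random function $\chi\colon X\to\{-1,1\}$ agrees with $Z$ on $\supp Z$ with probability $2^{-w}$. Fix $\chi$ for which this event has probability at least $2^{-w}$, and condition $Z$ on it. Now~\eqref{spread} holds with constant $2^wK$, and the difference of any two values of $Z$ is a chain.

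Let $\xi(Z)$ be the first $a$ letters of the word in $\Omega^u$ that represents $\partial Z$. Let $Z'$ be a copy of $Z$ that satisfies $\xi(Z')=\xi(Z)$ and is conditionally independent of $Z$ given this value. Then $\|\partial(Z-Z')\|\le2(u-a)$. Moreover,
$$
\Pr\{Z=Z'\}=\sum_z\frac{\Pr\{Z=z\}^2}{\Pr\{\xi(Z)=\xi(z)\}}
\le|\Omega|^a\max_z\Pr\{Z=z\}\le(3n)^a2^wKn^{-\nu-\sigma w}\le\frac12 .
$$
If $a=u$, then $Z-Z'$ is a trade of weight at most $k$ with positive probability. Hence $a<u$.

Let $T\subseteq\supp(Z-Z')$ be nonempty. Then $|T|\le k$, and one of $\supp Z$, $\supp Z'$ contains at least half of $T$. Both chains have the same distribution, so
$$
\Pr\{T\subseteq\supp(Z-Z')\}\le2\cdot2^k\cdot2^wKn^{-\nu-\sigma|T|/2}.
$$
Some $w'\in[2w]$ is the weight of $Z-Z'$ with probability at least $1/(2k)$. Condition on this event. The resulting constant is at most $4k2^{3k/2}K\le2^{3k}K$.
\end{proof}

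\begin{lemma}[Walk]\label{lem:walk}
Let $Z$ have profile $(w,u,\nu,\sigma)$ with constant $K$, where $u\le r+1$ is even, and let $L\ge1$ be an integer with $Lw\le k$. Suppose that each value of $Z$ has two \emph{labels} $\xi(Z),\zeta(Z)\in\Omega^{u/2}$ whose $u$ letters add up to $\partial Z$. Suppose also that, for every word $v$ and every nonempty $T\subseteq X$,
\begin{equation}\label{label}
\Pr\{T\subseteq\supp Z,\ \xi(Z)=v\}\le n^{-u/2}\min\bigl\{Kn^{-\sigma|T|},\ (2k)^{-4}3^{-r}\bigr\},
\end{equation}
and that the same holds for $\zeta$. Then there is a random chain of profile $(Lw,u,\nu,\sigma)$ with constant $2k^k(4k3^rK)^L$.
\end{lemma}
\begin{proof}
Define a Markov chain $Z_1,\dots,Z_L$ as follows. The term $Z_1$ is distributed as $Z$. The term $Z_{i+1}$ is distributed as $Z$ conditioned on having the same $\zeta$-label as $Z_i$ if $i$ is odd, and the same $\xi$-label if $i$ is even. Each $Z_i$ is then distributed as $Z$. In the boundary of $W\eq Z_1-Z_2+Z_3-\cdots$ all shared labels cancel, so $\|\partial W\|\le u$.

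Call a value of a label \emph{heavy} if its probability is at least $(4k)^{-1}(3n)^{-u/2}$. Let $G$ be the event that all $L-1$ shared labels are heavy. Each of them fails to be heavy with probability at most $1/(4k)$, so $\Pr\{G\}\ge3/4$. Whenever the label passed on by $Z_i$ is heavy, \eqref{label} gives
\begin{equation}\label{step}
\Pr\{T\subseteq\supp Z_{i+1}\mid Z_1,\dots,Z_i\}\le\min\Bigl\{4k3^rKn^{-\sigma|T|},\ \frac1{4k^3}\Bigr\}.
\end{equation}
Apply the second bound to each of the at most $k$ vectors already used, at each of the fewer than $k$ steps. It follows that, with probability at least $1/2$, the event $G$ holds and the supports of $Z_1,\dots,Z_L$ are pairwise disjoint. We condition on this event, on which $W$ is a chain of weight $Lw$.

If $T\subseteq\supp W$, then $T$ is the disjoint union of sets $T_i\subseteq\supp Z_i$. There are at most $L^{|T|}\le k^k$ ways to split $T$ in this manner. For a fixed splitting, apply~\eqref{spread} to the first nonempty $T_i$ and the first bound of~\eqref{step} to each later nonempty one. Before conditioning, the probability that $G$ holds and $T_i\subseteq\supp Z_i$ for all $i$ is thus at most $(4k3^rK)^Ln^{-\nu-\sigma|T|}$. The conditioning costs a factor of at most $2$.
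\end{proof}

The next lemma records the effect of repeated pairing.

\begin{lemma}\label{lem:iter}
Suppose there is a random chain of profile $(w_0,u,u/2,\lambda_0/w_0)$ with constant $K$, where $w_0\le k$, $u\le r$ is even, $\lambda_0\ge5$, and $n\ge(2r)^{3k}3^{r+1}K$. Then there are weights $w_0,\dots,w_\tau$ with $w_{i+1}\in[2w_i]$, where $\tau$ is the first index with $2w_\tau>k$, and even integers $b_0=0,b_1,\dots,b_\tau$ with the following properties. Put $\lambda_i\eq\lambda_0w_i/(2^iw_0)$, which is a nonincreasing sequence. For every $i\le\tau$ there is a random chain of profile $(w_i,u-b_i,u/2,\lambda_i/w_i)$ with constant $r^{3k}K$, and
\begin{align}
b_i&\ge\sum_{l<i}2^{i-l}\lambda_l-2^{i+2}&&\text{for }i\le\tau,\label{blow}\\
b_i+\lfloor\lambda_i\rfloor&\le u/2&&\text{for }i<\tau.\label{bup}
\end{align}
\end{lemma}
\begin{proof}
Note that $u\ge2$, since there is no trade of weight $w_0$. Suppose the $i$th chain has been constructed with constant $2^{3ki}K$, that $2^i\le r$, and that $2w_i\le k$. Put $a_i\eq u/2+\lfloor\lambda_i\rfloor-1\ge0$, and apply Lemma~\ref{lem:pair} with $a=\min(a_i,u-b_i)$. The exponent of $n$ in its hypothesis is at least $1$, so the hypothesis holds. The lemma gives $a_i<u-b_i$, which is~\eqref{bup}. It also gives the next chain, with
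$$
b_{i+1}=2b_i+2\lfloor\lambda_i\rfloor-2.
$$
Hence $b_{i+1}-4\ge2(b_i-4)+2\lambda_i$, and~\eqref{blow} follows by induction. For $i\ge1$ it implies $b_i\ge2^i(\lambda_0-4)\ge2^i$. Together with~\eqref{bup} this shows that $2^{i+1}\le r$, which is also true for $i=0$. So the induction continues, the process stops after at most $\log_2r$ steps, and all constants are at most $r^{3k}K$.
\end{proof}

\subsection{Explicit Upper Bounds on $\beta(s)$}
Before proving Theorem~\ref{th:main}, we show what is obtained with at most one walk.

\begin{theorem}\label{th:explicit}
Let $s=m2^J\ge2$, where $m$ is odd. Then
$$
\beta(s)\le\frac12+\frac1{3s-m}.
$$
If $m=1$, then $\beta(s)=s/(2s-1)$.
\end{theorem}
\begin{proof}
Put $k=2s$. In this proof $n\to\infty$ with all other parameters fixed, and a uniformly random element of $X$ is regarded as a chain of weight~$1$.

First let $m=1$ and $r=2s-1$. Suppose that $|X|\ge n^{s+\eps}$ and that $X$ has no trade of weight at most $k$. A random element has profile $(1,2s-1,s+\eps,0)$. Apply Lemma~\ref{lem:pair} repeatedly with $a=s$. After $i$ steps the weight is at most $2^i$ and $u=2s-2^i$. For $i=J$ we have $a=u$, which the lemma forbids. Proposition~\ref{pr:block} gives $\beta(s)\le s/(2s-1)$, and~\eqref{known} gives equality.

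In general, fix $\delta>1/(3s-m)$ and a large even $r$. Suppose that $|X|\ge n^{r/2+\delta r}$ and that $X$ has no trade of weight at most $k$. A random element has profile $(1,r,r/2,\delta r)$. Apply Lemma~\ref{lem:walk} with $L=m$, taking the two halves of its word as labels. Then apply Lemma~\ref{lem:iter} with $w_0=m$ and $\lambda_0=m\delta r$. Since $w_i\le s$ for $i\le J$, we have $J<\tau$.

If $w_J>s/2$, then $\lambda_l>\lambda_0/2$ for all $l\le J$, and~\eqref{blow} gives $b_J+\lambda_J\ge(3\cdot2^J-1)\lambda_0/2-4s$. If $w_J\le s/2$, then $J+1<\tau$, and $b_{J+1}\ge2^{J+1}\lambda_0-8s$. In both cases~\eqref{bup} yields
$$
(3s-m)\,\delta r/2\le r/2+8s+1.
$$
This is false for large $r$. Proposition~\ref{pr:block} completes the proof.
\end{proof}

\begin{exmp}
For $s=4$ and $r=7$, each pairing matches four letters. The weights are at most $1,2,4,8$, and the boundaries have norms at most $7,6,4,0$. Hence $\beta(4)=4/7$.
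\end{exmp}

Since $3s-m>2s+2$ for even $s\ge4$, and $\beta$ is nonincreasing, Theorem~\ref{th:explicit} improves the upper bound in~\eqref{known} for every $s\ge4$. Table~\ref{tab} lists some values.

\begin{table}[ht]
\caption{Bounds on $\beta(s)$}
\label{tab}
\centering
\begin{tabular}{|l|ccccccccc|}
\hline
$s$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $12$ & $15$ & $16$\\
\hline
Lower bound~\cite{dpvs} & $3/5$ & $4/7$ & $5/9$ & $6/11$ & $7/13$ & $8/15$ & $12/23$ & $15/29$ & $16/31$\\
Upper bound~\cite{dpvs} & $2/3$ & $3/5$ & $3/5$ & $4/7$ & $4/7$ & $5/9$ & $7/13$ & $8/15$ & $9/17$\\
Theorem~\ref{th:explicit} & $2/3$ & $4/7$ & $4/7$ & $17/30$ & $17/30$ & $8/15$ & $35/66$ & $37/70$ & $16/31$\\
\hline
\end{tabular}
\end{table}

\subsection{The Asymptotically Tight Upper Bound}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Put
$$
\eta\eq2^{-j}\le\frac1{32},\qquad\gamma\eq(1+16\eta)\frac r{2k}.
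$$
Suppose that $X\subset\Z^n$ consists of at least $n^{r/2+\gamma}$ vectors of norm at most $r$ and has no trade of weight at most $k$.

Call a constant \emph{moderate} if it is at most $k^{ck}$, where $c$ depends only on $r$. Lemmas~\ref{lem:pair} and~\ref{lem:iter} turn moderate constants into moderate ones. So does Lemma~\ref{lem:walk} when $L\le r$. It also gives a moderate constant for any $L\le k$ when $K$ depends only on $r$. We use the lemmas only in these ways, and at most $2j+2\le r$ times. We may therefore choose $C(r)$ so large that $n$ exceeds all the moderate quantities that occur below. Since $n^\gamma\ge k^{C(r)r/2}$, we may also assume that $n^\gamma/k^4$ exceeds any prescribed function of $r$.

A \emph{seed} is a random chain with a moderate constant and a profile $(w,u,\nu,\sigma)$ such that
$$
u\le r\text{ is even},\qquad\nu\ge u/2+1,\qquad\lambda\eq\nu+\sigma w-u/2\ge4.
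$$
We call $\lambda$ the \emph{surplus} of the seed and
$$
y\eq\frac{rw}{2\lambda k}>0
$$
its \emph{load}. Informally, $yk$ is the weight of the trade that pairing would produce if weights could be adjusted freely and nothing overlapped.

\begin{lemma}\label{lem:start}
There is a seed of weight at most $2^{-j(2j+1)}k$ and load at most $1-8\eta$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:start}]
Put $L\eq\lceil2/(\eta\gamma)\rceil$. Since $\gamma\ge r/(2k)$ and $\min(k,r)\ge2^{3j^2}$,
$$
4L\le4+\frac{16k}{\eta r}\le2^{j+5-3j^2}k\le2^{-j(2j+1)}k.
$$
If $r$ is even, a uniformly random element of $X$ has profile $(1,r,r/2,\gamma)$ with constant $1$. It satisfies~\eqref{label}, with the two halves of its word as labels. Apply Lemma~\ref{lem:walk} with $2L$ steps. If $r$ is odd, Lemma~\ref{lem:odd} in the Appendix gives either the required seed or a chain of profile $(2,r+1,r/2,\gamma)$ to which Lemma~\ref{lem:walk} applies with $L$ steps. So for either parity we may assume that there is a chain of profile $(2L,u,r/2,\gamma)$, with $u\le r+1$ and a moderate constant.

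Put $h\eq r/2+2L\gamma$, and apply Lemma~\ref{lem:pair} with $a=\min(\lfloor h\rfloor-1,u)$. The lemma gives $a<u$, so $a>h-2$. We obtain a chain of profile $(w,u',r/2,\gamma/2)$, where $w\le4L$, $u'$ is even, and
$$
\frac r2-\frac{u'}2>2L\gamma-3\ge(1-\eta)\,2L\gamma\ge4.
$$
Here we used $2L\gamma\ge4/\eta$. This chain is a seed, and its surplus is at least
$$
(1-\eta)\,2L\gamma+\gamma w/2\ge(1-\eta/2)\,\gamma w.
$$
Its load is therefore at most $\bigl((1+16\eta)(1-\eta/2)\bigr)^{-1}\le1-8\eta$.
\end{proof}

The key step is that any light seed can be replaced by a seed of smaller load.

\begin{lemma}\label{lem:round}
If there is a seed of weight $w\le\eta^2k/2$ and load $y$, then there is a seed of weight at most $2w/\eta^2$ and load at most $2y-1+7\eta$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let the seed $Z$ have profile $(w,u,\nu,\sigma)$, constant $K$ and surplus $\lambda$. Choose the integer $J$ for which $1/\eta\le k/(2^{J+1}w)<2/\eta$, and put $L\eq\lfloor k/(2^{J+1}w)\rfloor$. The bound on $w$ gives $J\ge j$. Also,
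\begin{equation}\label{fit}
1/\eta\le L<2/\eta,\qquad(1-\eta)k\le2^{J+1}Lw\le k.
\end{equation}
For $1\le|T|\le w$ we have $\nu+\sigma|T|\ge u/2+\lambda|T|/w$, and also $\nu+\sigma|T|\ge u/2+1$. Hence
$$
\Pr\{T\subseteq\supp Z\}\le n^{-u/2}\min\{Kn^{-\lambda|T|/w},\ K/n\}.
$$
So $Z$ also has profile $(w,u,u/2,\lambda/w)$, and it satisfies~\eqref{label} for this profile, with the two halves of the word of $\partial Z$ as labels. Lemma~\ref{lem:walk} gives a chain of profile $(w_0,u,u/2,\lambda_0/w_0)$, where
$$
w_0\eq Lw,\qquad\lambda_0\eq L\lambda\ge4/\eta.
$$
Apply Lemma~\ref{lem:iter} to this chain. By~\eqref{fit}, $2w_i\le k$ for all $i\le J$, so $J<\tau$. Put
$$
\theta\eq\frac{\lambda_j}{\lambda_0}=\frac{w_j}{2^jw_0}\in(0,1],\qquad\phi\eq\frac{1+\theta}2.
$$
Thus $\theta$ is the fraction of the weight that survives the first $j$ pairings.

We first use the fact that step $J$ has not produced a trade. Since $\lambda_l\ge\lambda_j$ for $l\le j$, inequalities~\eqref{blow} and~\eqref{bup} give
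$$
\frac r2\ge b_J\ge2^J\bigl(\lambda_0+(1-2\eta)\lambda_j-4\bigr)\ge2^{J+1}\lambda_0(\phi-2\eta).
$$
By~\eqref{fit},
$$
\phi-2\eta\le\frac r{2^{J+2}L\lambda}=y\cdot\frac k{2^{J+1}Lw}\le\frac y{1-\eta}.
$$
As $\phi>1/2$, it follows that $y>1/3$. Therefore
\begin{equation}\label{shrink}
\phi-\eta\le\frac y{1-\eta}+3\eta y\le(1+5\eta)\,y.
\end{equation}

We now return to the chain of step $j$. It has profile $(w_j,u-b_j,u/2,\lambda_j/w_j)$, and its weight is $w_j=2^j\theta Lw\le2w/\eta^2$. By~\eqref{blow},
$$
b_j\ge2^j\lambda_0+(2^j-2)\lambda_j-2^{j+2}\ge8.
$$
So this chain is a seed, and its surplus is
$$
\lambda_j+b_j/2\ge2^j(\lambda_0\phi-2)\ge2^jL\lambda(\phi-\eta).
$$
Write $\theta=2(\phi-\eta)-(1-2\eta)$. By~\eqref{shrink}, the load of the new seed is at most
$$
\frac{y\,\theta}{\phi-\eta}=2y-\frac{(1-2\eta)\,y}{\phi-\eta}\le2y-\frac{1-2\eta}{1+5\eta}\le2y-1+7\eta.
$$
\end{proof}

To finish the proof of Theorem~\ref{th:main}, start with the seed of Lemma~\ref{lem:start} and apply Lemma~\ref{lem:round} $j$ times. Each application multiplies the weight by at most $2/\eta^2=2^{2j+1}$. So the weight is at most $\eta^2k/2$ before each of them, as required. The loads $y_0,\dots,y_j$ satisfy
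$$
1-7\eta-y_0\ge\eta,\qquad1-7\eta-y_{i+1}\ge2(1-7\eta-y_i).
$$
Hence $1-7\eta-y_j\ge2^j\eta=1$. This is impossible, because loads are positive.
\end{proof}

\section{Asymptotic Optimality of Random Coding}\label{sec:random}

\subsection{The Rate of Separable Codes}
\begin{theorem}\label{th:beta}
As $s\to\infty$,
$$
\beta(s)=\frac12+\frac1{4s}\Bigl(1+O\bigl(2^{-\sqrt{(\log_2 s)/3}}\bigr)\Bigr).
$$
\end{theorem}
\begin{proof}
The lower bound is in~\eqref{known}. For the upper bound take $k=r=2s$ and $j=\lfloor\sqrt{(\log_2 s)/3}\rfloor$, which is at least $5$ for large $s$. Theorem~\ref{th:main} and Proposition~\ref{pr:block} give $\beta(s)\le\frac12+(1+2^{4-j})/(4s)$.
\end{proof}

By Proposition~\ref{pr:limit}, the corresponding upper bound $\RB(s,q)\le\beta(s)\ln q$ holds for every $q\ge2$.

{\bf Open Problem.} Is $\beta(s)=s/(2s-1)$ for all $s$? The first undecided case is $3/5\le\beta(3)\le2/3$.

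\subsection{Sparse Parity-Check Matrices and Girth}
\begin{theorem}\label{th:matrix}
For every $\eps>0$ there is $k_0$ such that, if $k,r\ge k_0$ and $n\ge k^{Ck}$ with $C=C(r,\eps,|\F|)$, then
$$
n^{\frac r2+(1-\eps)\frac r{2k}}\le M_\F(n,k,r)\le n^{\frac r2+(1+\eps)\frac r{2k}}.
$$
\end{theorem}
\begin{proof}
Replace each column by the indicator vector of its pairs (position, nonzero entry). These vectors lie in $\Z^{n'}$, where $n'=(|\F|-1)n$, and have norm at most $r$. A trade among them gives a linear dependency with coefficients $\pm1$ among the columns. So $M_\F(n,k,r)\le f(n',k,r)$. Apply Theorem~\ref{th:main} with $2^{4-j}\le\min(\eps/2,1)$. For large $C$ we have $|\F|^r\le n^{\eps r/(4k)}$, and the upper bound follows.

The lower bound is the deletion argument of~\cite{lps97}, which we repeat because $k$ may grow with $n$. Take $r$ disjoint groups of $p\eq\lfloor n/r\rfloor\ge k^2$ rows. Put $\rho\eq rk/(2(k-1))$ and $t\eq\lfloor\frac14(p/k^2)^\rho\rfloor$. Choose $t$ independent columns, each having a single $1$ at a uniformly random position in every group, and zeros elsewhere.

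Call a set of $i$ columns, $2\le i\le k$, \emph{bad} if no row contains exactly one $1$ within these columns. Every minimal dependent set of at most $k$ columns is bad. A bad set occupies at most $i/2$ rows of each group. For a given group this has probability at most $p^{i/2}(i/p)^i\le(k^2/p)^{i/2}$. Since $\rho(i-1)\le ri/2$, the expected number of bad sets is at most
$$
\sum_{i=2}^kt^i(k^2/p)^{ri/2}\le t\sum_{i\ge2}4^{1-i}=t/3.
$$
Deleting one column from each bad set leaves, for some outcome, at least
$$
\frac{2t}3\ge\frac{n^{\rho}}{12(2rk^2)^r}
$$
columns. Finally, $\rho\ge r/2+r/(2k)$, and the denominator is at most $n^{\eps r/(2k)}$ for large $C$.
\end{proof}

\begin{corol}\label{cor:girth}
For every $\eps\in(0,1)$ there is $r_0$ with the following property. Let $r\ge r_0$, let $n$ be sufficiently large, and let $(\ln n)^{C}\le d\le n^{r/r_0}$ with $C=C(r,\eps)$. Then the largest girth of an $r$-uniform hypergraph with $n$ vertices and at least $dn^{r/2}$ edges lies between $(1-\eps)\frac r2\log_dn$ and $(1+\eps)\frac r2\log_dn$.
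\end{corol}
\begin{proof}
Put $g\eq\frac r2\log_dn$, so that $d=n^{r/(2g)}$ and
$$
\frac{r_0}2\le g\le\frac{r\ln n}{2C\ln\ln n}.
$$
For $k\le2g$ and large $n$ we have $k\ln k\le(r/C)\ln n$. So, if $r_0$ and $C$ are large, Theorem~\ref{th:matrix} applies with $\F=\F_2$ and with $\eps/3$ in place of $\eps$, for both $k=\lfloor(1+\eps)g\rfloor$ and $k=\lfloor(1-\eps)g\rfloor$.

For the first value, $k\ge(1+\eps/2)g$, so $M_{\F_2}(n,k,r)<dn^{r/2}$. Hence there is an even cover of size at most $k$. For the second value, the construction above has at least $dn^{r/2}$ columns, each with exactly $r$ ones, and no even cover of size at most $k$.
\end{proof}

\section{The $B$--MAC with a Growing Number of Users}\label{sec:uniform}
When $q$ is only polynomial in $s$, the natural scale for the rate is $\ln(q/s)$ rather than $\ln q$. We complete the picture with a bound that is uniform in both parameters. Its proof adapts the Kikuchi graph argument of~\cite{wem19,gkm22,hkm23}.

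\begin{theorem}\label{th:uniform}
For all $s\ge2$ and $q\ge3s$,
$$
\frac s{2s-1}\ln\frac qs\le\RB(s,q)\le\beta(s)\ln\frac qs+\ln\ln\frac qs+6.
$$
\end{theorem}
\begin{proof}
The proof of Theorem~2 in~\cite{dpvs} shows that, for every $q$,
$$
\RB(s,q)\ge\min_{m\in[s]}\frac{m\ln q-\ln m!}{2m-1}.
$$
Since $m!\le s^m$, this gives the lower bound. Put $\Lambda\eq\ln(q/s)>1$. If $\Lambda>s$, then $\RB(s,q)\le\beta(s)(\Lambda+\ln s)\le\beta(s)\Lambda+\ln\Lambda$. So assume that $\Lambda\le s$, and put $\ell\eq\lceil s/\Lambda\rceil$ and $m_i\eq\binom{q+i-1}i$.

Consider an $s$-separable code of size $t$ and, after padding, of even length $N$. Identify each codeword $x$ with the indicator vector of its pairs (coordinate, symbol). As in Proposition~\ref{pr:block}, there is no trade of weight at most $2s$. Write $x=x'+x''$ according to the two halves of the coordinates.

Let $S$ range over the $m_{\ell-1}^N$ nonnegative integer vectors that describe a multiset of $\ell-1$ symbols in each coordinate. For every $S$ and every codeword $x$, join the left vertex $S+x'$ to the right vertex $S+x''$ by an edge of color $x$. Each side of this bipartite graph lies in a set of $V\eq(m_\ell m_{\ell-1})^{N/2}$ vectors, and the edges at a vertex have distinct colors. There is a subgraph of minimum degree at least
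$$
D\eq\frac{t\,m_{\ell-1}^N}{2V}=\frac t2\Bigl(\frac\ell{q+\ell-1}\Bigr)^{N/2}.
$$
Suppose that $D>s+2(s!\,V)^{1/s}$. From a fixed left vertex of the subgraph there are at least $(D-s)^s$ walks of length $s$ with distinct colors $x_1,\dots,x_s$. Each gives a chain $x_1-x_2+x_3-\cdots$, and a chain arises from at most $s!$ walks. The endpoint of the walk is its starting point plus $\sum_i(-1)^{i-1}(x_i''-x_i')$, so it determines the boundary of the chain. Hence more than $2^s$ distinct chains of weight $s$ have the same boundary. By averaging, some choice of signs for the codewords agrees with two of them. Their difference is a trade of weight at most $2s$, a contradiction.

Thus $D\le s+2(s!\,V)^{1/s}$, and letting $N\to\infty$ gives
$$
\RB(s,q)\le\frac12\ln\frac{q+\ell-1}\ell+\frac{\ln m_\ell}s .
$$
Here $(q+\ell-1)/\ell\le2\Lambda e^\Lambda$, $m_\ell\le(2\Lambda e^{\Lambda+1})^\ell$ and $\ell\le2s/\Lambda$. Therefore
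$$
\RB(s,q)\le\frac{\Lambda+\ln(2\Lambda)}2+\frac{2(\Lambda+1+\ln(2\Lambda))}\Lambda\le\frac\Lambda2+\frac{\ln\Lambda}2+6.
$$
Since $\beta(s)\ge1/2$, the proof is complete.
\end{proof}

The capacity $C^{(B)}(s,q)$ of~\cite{dpvs} is the largest output entropy under independent identically distributed inputs, divided by $s$. It lies between $\ln q-\frac1s\ln s!$ and $\frac1s\ln\binom{q+s-1}s$, so it equals $\ln(q/s)+O(1)$ for $q\ge s$. Theorems~\ref{th:beta} and~\ref{th:uniform} now show that the zero-error rate is asymptotically half of the capacity.

\begin{corol}
If $s\to\infty$ and $q/s\to\infty$, then $\RB(s,q)\sim\frac12\ln(q/s)\sim\frac12C^{(B)}(s,q)$.
\end{corol}

\appendix
We keep the notation and assumptions of the proof of Theorem~\ref{th:main}. For odd $r$ a word cannot be cut into equal halves, so we pass to differences of two vectors, as in~\cite{gkm22,hkm23}.

\begin{lemma}\label{lem:odd}
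If $r$ is odd, then at least one of the following holds.
\begin{enumerate}
\item There is a seed of weight $2$ and load at most $5/k$. Such a seed satisfies Lemma~\ref{lem:start}.
\item There is a random chain of profile $(2,r+1,r/2,\gamma)$ with labels satisfying~\eqref{label}, whose constant depends only on $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=2m+1$. Identify each $x\in X$ with its word in $\Omega^r$, and write $x_I$ for the restriction of this word to a set $I$ of positions. Partition $[r]$ into sets $I_0,I_1,I_2$ with $|I_0|=m$ and $|I_1|,|I_2|\le m/2+1$. As long as possible, remove from $X$ two vectors that agree on $I_0\cup I_1$ or on $I_0\cup I_2$.

Suppose first that at least half of $X$ is removed. Let $Z=x-x'$, where $(x,x')$ is a uniformly random removed pair. The pairs are disjoint, and $\|\partial Z\|\le m+2$. So $Z$ has profile $(2,u,r/2+\gamma,0)$ with constant $4$, where $u$ is the even member of $\{m+2,m+3\}$. We have $r/2-u/2\ge(r-5)/4\ge r/5$. Hence $Z$ is a seed of load at most $5/k$.

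Otherwise, more than half of $X$ remains, and each remaining vector is determined by its restriction to $I_0\cup I_1$, and also by its restriction to $I_0\cup I_2$. Divide the remaining vectors into at most $(3n)^m$ classes according to $x_{I_0}$. Discard the classes of size less than $|X|/(4(3n)^m)$. At least $|X|/4$ vectors survive, and each surviving class has at least $n^{1/2+\gamma}/(4\cdot3^m)\ge2$ members.

Choose $x$ uniformly among the survivors, and choose $x'$ uniformly among the other members of its class. Then $x'$ is also uniform among the survivors. For some $K'$ depending only on $r$, each given vector lies in $\{x,x'\}$ with probability at most $K'n^{-r/2-\gamma}$, and each given ordered pair occurs with probability at most $K'n^{-(r+1)/2-2\gamma}$. Thus $Z=x-x'$ has profile $(2,r+1,r/2,\gamma)$ with constant $2K'$. Define
$$
\xi(Z)\eq(x_{I_1},-x'_{I_2}),\qquad\zeta(Z)\eq(x_{I_2},-x'_{I_1}).
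$$
These are words of length $(r+1)/2$, and their letters add up to $\partial Z$. Either label, together with $x$, determines the restriction of $x'$ to $I_0\cup I_1$ or to $I_0\cup I_2$, and hence determines $x'$. The same is true with $x$ and $x'$ interchanged. So at most two ordered pairs have a given label and contain a given vector. The left-hand side of~\eqref{label} is therefore at most $2K'n^{-(r+1)/2-2\gamma}$, and it vanishes for $|T|>2$. Since $n^\gamma\ge2K'(2k)^43^r$, inequality~\eqref{label} holds with $K=2K'$.
\end{proof}

\end{document}
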